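\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\title{The scaling groups of finitely generated amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
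The scaling group of a finitely generated amenable group is the set of $\kappa>0$ for which the group admits a quasi-$\kappa$-to-one quasi-isometry onto itself. We prove that a subgroup of $\R_{>0}$ is the scaling group of a finitely generated amenable group if and only if it is $\sigma$-compact, and that the group can then be chosen elementary amenable. This answers a question of Genevois and Tessera. In particular every countable subgroup occurs, as do uncountable proper subgroups.
\end{abstract}

\tableofcontents

\section{Introduction}

Two finitely generated groups can be quasi-isometric without being bi-Lipschitz equivalent \cite{Dy10}, but only if they are amenable \cite{Why}. Genevois and Tessera \cite{GT} introduced an invariant that quantifies this phenomenon. A quasi-isometry $f:X\to Y$ between connected graphs of bounded degree is \emph{quasi-$\kappa$-to-one} if, for some constant $C$,
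\begin{equation}\label{eq:def}
\big|\,\kappa|F|-|f^{-1}(F)|\,\big|\le C\,|\partial F|\quad\text{for every finite }F\subset Y.
\end{equation}
When $X$ is amenable, the numbers $\kappa$ arising from quasi-isometries $X\to X$ form a subgroup $\Sc(X)$ of $\R_{>0}$, the \emph{scaling group} of $X$. This article is about the following problem.

\begin{question}[{\cite[Question 7.6]{GT}}]
Which subgroups of $\R_{>0}$ occur as $\Sc(G)$ for a finitely generated amenable group $G$? Can $\Sc(G)$ be a proper subgroup that contains an irrational number?
\end{question}

We give a complete answer. Recall that a set of real numbers is \emph{$\sigma$-compact} if it is a countable union of compact sets.

\begin{thm}\label{thm:main}
For a subgroup $\Lambda\le\R_{>0}$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\Lambda$ is the scaling group of a finitely generated elementary amenable group;
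\item[(ii)] $\Lambda$ is the scaling group of a finitely generated amenable group;
\item[(iii)] $\Lambda$ is the scaling group of an amenable connected graph of bounded degree;
\item[(iv)] $\Lambda$ is $\sigma$-compact.
\end{itemize}
\end{thm}

For instance, the groups $\pi^{\Z}$, $6^{\Z}$ and $\Q_{>0}$ are scaling groups of finitely generated groups. So is the group generated by a Cantor set of multiplicatively independent numbers, which is uncountable and proper.

The theorem also has a consequence for bi-Lipschitz equivalence. By \cite[Propositions 3.6 and 4.2]{GT}, the groups $G\times\Z/m\Z$ and $G\times\Z/n\Z$ are bi-Lipschitz equivalent exactly when $m/n\in\Sc(G)$. Hence:

\begin{cor}
For every subgroup $\Lambda\le\Q_{>0}$, there is a finitely generated amenable group $G$ such that $G\times\Z/m\Z$ and $G\times\Z/n\Z$ are bi-Lipschitz equivalent if and only if $m/n\in\Lambda$.
\end{cor}

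The substance of Theorem~\ref{thm:main} is the implication (iv)$\Rightarrow$(i), which we prove in two independent steps. In Section~\ref{sec:systems}, we encode a $\sigma$-compact subgroup of $\R$ by a system of linear equations that is finite modulo an amenable group of symmetries. Solutions are required to be bounded, and some unknowns to be integer multiples of $\log 2$ or $\log 3$. In Sections~\ref{sec:marks} and~\ref{sec:compute}, we turn such a system into an iterated permutational wreath product. Each unknown becomes a lamp, and its value is the logarithm of the factor by which a quasi-isometry rescales this lamp. Each equation is enforced by a second layer of lamps, indexed by the cosets of a subgroup.

\paragraph{Earlier work.}
The study of $n$-to-one quasi-isometries of amenable groups goes back to Dymarz \cite{Dy05,Dy10}. In \cite{GT}, the scaling group is shown to be $\R_{>0}$ for lattices in Carnot groups and in $\mathrm{SOL}$, and for solvable Baumslag--Solitar groups. For a lamplighter group $F\wr\Z$ it is generated by the primes dividing $|F|$ \cite{Dy10,EFW2}. It is trivial for lamplighters over finitely presented one-ended amenable groups \cite{GTlamp}, and for several related families \cite{GThalo,Dum2}; see \cite{Dum3} for an overview. Burago \cite{Bur} recently gave a nilpotent group that is not bi-Lipschitz equivalent to any of its proper finite-index subgroups. We know of no earlier example of a finitely generated group whose scaling group is neither $\R_{>0}$ nor contained in $\Q_{>0}$.

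The closest result to ours is due to Levitin \cite{Lev}, who realised every finitely generated subgroup of $\R_{>0}$ as the scaling group of a graph of bounded degree. His graphs are obtained by attaching flats to nets in solvable Lie groups, and they are not vertex-transitive. Theorem~\ref{thm:main} replaces them by Cayley graphs and reaches all the subgroups that are possible even for graphs.

Several of our arguments have known models. Section~\ref{sec:marks} follows the scheme of \cite{GTlamp} (leaves, squares of leaves, counting of configurations), which Dumoncel \cite{Dum1} adapted to permutational wreath products with normal stabilisers. Our stabilisers are not normal and our base groups are not assumed finitely presented, so we give a full proof. Lemma~\ref{lem:lamplighter} is a variant of an argument of \cite{Dy10}. The summation over dyadic scales in Claim~\ref{claim:U} is in the spirit of Laczkovich \cite{Lac}, and the passage to a finitely generated group uses the wreath product trick of B.~H.~and H.~Neumann \cite{NN}.

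\section{Densities}

We write $F^{+R}$ for the $R$-neighbourhood of $F$, we set $\partial F=F^{+1}\setminus F$, and $\dH$ denotes the Hausdorff distance. Word metrics are left-invariant. Being quasi-$\kappa$-to-one is unaffected by bounded perturbations \cite[Proposition 3.6]{GT}. We begin with the easy half of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:sigma}
The scaling group of an amenable connected graph $X$ of bounded degree is $\sigma$-compact.
\end{prop}

\begin{proof}
Fix a vertex $o$. Let $\Sigma_n$ be the set of $\kappa\in[1/n,n]$ for which some $(n,n)$-quasi-isometry $f:X\to X$ with $d(o,f(o))\le n$ satisfies \eqref{eq:def} with $C=n$. Then $\Sc(X)=\bigcup_n\Sigma_n$. Suppose that $\kappa_k\in\Sigma_n$ tends to $\kappa$. Along a subsequence, the corresponding maps $f_k$ converge pointwise to an $(n,n)$-quasi-isometry $f$. For $F$ finite, the sets $f_k^{-1}(F)$ lie in a fixed ball, so they eventually equal $f^{-1}(F)$. Thus $\kappa\in\Sigma_n$, and $\Sigma_n$ is compact.
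\end{proof}

We need a weak form of \eqref{eq:def} that makes sense for countable groups. A \emph{F\o lner sequence} consists of non-empty finite sets $F_n$ with $|F_ns\,\triangle\,F_n|=o(|F_n|)$ for every group element $s$. Two maps $\psi,\psi'$ with values in a group are \emph{close} if $\psi(y)^{-1}\psi'(y)$ takes finitely many values.

\begin{definition}
A map $\psi$ from a set to a countable amenable group has \textbf{density} $\kappa>0$ if its fibres have bounded cardinality and $|\psi^{-1}(F_n)|/|F_n|\to\kappa$ for every F\o lner sequence $(F_n)$.
\end{definition}

A quasi-$\kappa$-to-one quasi-isometry between finitely generated amenable groups has density $\kappa$.

\begin{fact}\label{fact:density}
\begin{itemize}
\item[(i)] A map close to a map of density $\kappa$ has density $\kappa$.
\item[(ii)] If a quasi-isometry $\psi$ between finitely generated amenable groups has density $\kappa$, then a quasi-inverse $\bar\psi$ has density $1/\kappa$.
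\item[(iii)] If $\psi_1\times\dots\times\psi_k$ has density $\kappa$, then each $\psi_i$ has a density $\kappa_i$, and $\kappa_1\cdots\kappa_k=\kappa$.
\end{itemize}
\end{fact}

\begin{proof}
If $\psi(y)^{-1}\psi'(y)$ always lies in a finite set $S$, then $\psi$ maps $\psi^{-1}(F)\,\triangle\,\psi'^{-1}(F)$ into $\bigcup_{s\in S}(F\,\triangle\,Fs^{-1})$. This gives (i).

For (ii), let $(F_n)$ be a F\o lner sequence and set $F_n'=\bar\psi^{-1}(F_n)$. By (i) applied to $\bar\psi\psi$, we have $|\psi^{-1}(F'_n)|\sim|F_n|$, so $|F_n|=O(|F'_n|)$. Moreover $\bar\psi(\partial F'_n)\subset F_n^{+R}\setminus F_n$ for a fixed $R$. So $(F_n')$ is a F\o lner sequence, and $|F_n|/|F'_n|\to\kappa$.

For (iii), choose for each $i$ a F\o lner sequence along which the ratio for $\psi_i$ converges, say to $\kappa_i$. A product of F\o lner sequences is a F\o lner sequence, so $\prod\kappa_i=\kappa$. Replacing the $i$-th sequence by an arbitrary one shows that $\psi_i$ has density $\kappa_i$.
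\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\varphi:N\rtimes M\to N'\rtimes M'$ be a map of density $\kappa$ between countable amenable groups, of the form $\varphi(nt)=\varphi_t(n)b(t)$ for $n\in N$, $t\in M$. Assume that $b:M\to M'$ has density $1$ and that each $\varphi_t:N\to N'$ is close to $\varphi_1$. Then $\varphi_1$ has density $\kappa$.
\end{lemma}

\begin{proof}
The fibres of $\varphi_1$ have bounded cardinality. Let $(F_k)$ be a F\o lner sequence of $N'$ along which $|\varphi_1^{-1}(F_k)|/|F_k|$ converges, say to $\kappa'$. It suffices to show that $\kappa'=\kappa$. Let $(T_j)$ be a F\o lner sequence of $M'$. For fixed $j$, the proof of Fact~\ref{fact:density}(i) gives
\[
\frac{|\varphi^{-1}(F_kT_j)|}{|F_kT_j|}=\frac1{|T_j|}\sum_{t\in b^{-1}(T_j)}\frac{|\varphi_t^{-1}(F_k)|}{|F_k|}\ \xrightarrow[k\to\infty]{}\ \kappa'\,\frac{|b^{-1}(T_j)|}{|T_j|}.
\]
For $s\in N'$ we have $|F_kT_js\,\triangle\,F_kT_j|=\sum_{t\in T_j}|F_ktst^{-1}\,\triangle\,F_k|$. So if $k(j)$ grows fast enough, then $(F_{k(j)}T_j)$ is a F\o lner sequence along which the ratio above tends to $\kappa'$.
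\end{proof}

For a prime $p$, set $L_p=(\Z/p\Z)\wr\Z$. One of its Cayley graphs is the Diestel--Leader graph $\mathrm{DL}(p,p)$. Its vertices are the pairs $(B,B')$ of balls in $\Q_p$ whose Haar measures satisfy $|B||B'|=1$. An edge replaces one ball by a maximal proper sub-ball, and the other by the smallest ball that strictly contains it. Fix a point $x_B$ in each ball $B$. For $g:\Q_p\to\Q_p$, let $g_*B$ be the ball of measure $|B|$ containing $g(x_B)$.

\begin{thm}[Eskin--Fisher--Whyte \cite{EFW1,EFW2}; see also \cite{Dy10}]\label{thm:EFW}
Up to composition with the flip $(B,B')\mapsto(B',B)$, every quasi-isometry of $L_p$ is close to a map $(B,B')\mapsto(g_*B,g'_*B')$, where $g,g'$ are bi-Lipschitz homeomorphisms of $\Q_p$. The groups $L_2$ and $L_3$ are not quasi-isometric.
\end{thm}

\begin{lemma}\label{lem:lamplighter}
If a quasi-isometry $\psi:L_p\to L_p$ has density $\kappa$, then $\kappa\in p^{\Z}$.
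\end{lemma}

\begin{proof}
We may assume that $\psi=(g_*,g'_*)$. Let $D_n\subset\Q_p$ be the ball of measure $p^n$ around $0$, and let $F_n=\{(B,B')\mid B,B'\subset D_n\}$. This set has $2n+1$ levels $|B|=p^k$, $|k|\le n$, each of cardinality $p^{2n}$. The $F_n$ form a F\o lner sequence.

There is an integer $s$, independent of $n$, such that $g^{-1}(D_n)$ and $g'^{-1}(D_n)$ are disjoint unions of respectively $u_n$ and $u'_n$ balls of measure $p^{n-s}$, with $u_n,u_n'\le p^{2s}$. The preimage of a level with $|k|\le n-s$ has exactly $u_nu'_np^{2n-2s}$ elements. The remaining levels contribute $O(p^{2n})$. Hence $u_nu_n'p^{-2s}\to\kappa$. This sequence takes finitely many values, so $\kappa\in\Z[1/p]$. By Fact~\ref{fact:density}(ii), the same holds for $1/\kappa$.
\end{proof}

\section{Linear systems over amenable groups}\label{sec:systems}

\begin{definition}
A \textbf{linear system} over a countable group $\Gamma$ consists of:
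\begin{itemize}
\item a $\Gamma$-set $V$ of \emph{unknowns}, with finitely many orbits;
\item a $\Gamma$-invariant map $V\to\{0,2,3\}$, the \emph{type};
\item a $\Gamma$-invariant set of equations $\sum_v c_v\,\omega(v)=0$, with finitely many orbits, each equation having integer coefficients of which finitely many are non-zero.
\end{itemize}
A \textbf{solution} is a \emph{bounded} map $\omega:V\to\R$ satisfying the equations and such that $\omega(v)\in\Z\log p$ whenever $v$ has type $p\neq0$. If $v_0$ is a $\Gamma$-fixed unknown of type $0$, the values $\omega(v_0)$ form a subgroup of $\R$, called the \textbf{spectrum} at $v_0$.
\end{definition}

\begin{thm}\label{thm:spectrum}
Every $\sigma$-compact subgroup of $\R$ is the spectrum of a linear system over a finitely generated elementary amenable group.
\end{thm}

The main step is an approximate version in dimension two.

\begin{prop}\label{prop:plane}
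Let $\Theta\subset[0,1/10]^2$ be a non-empty compact set and let $p\in\{2,3\}$. There is a linear system over a countable elementary amenable group, with two fixed unknowns $v_1,v_2$ of type $0$, such that
\[
\Theta\ \subset\ \Big\{\tfrac1{\log p}\big(\omega(v_1),\omega(v_2)\big)\ \Big|\ \omega\text{ a solution}\Big\}\ \subset\ \langle\Theta\rangle+\Z^2 .
\]
\end{prop}

The idea is that the equations force a solution to behave like an integer-valued measure. Boundedness then forces it to behave like a finite sum of signed Dirac masses, each of which contributes an element of $\pm\Theta$.

\begin{proof}
We divide all values by $\log p$, so that the unknowns of type $p$ take integer values.

\medskip\noindent\textbf{Two sets with prescribed averages.}
We work in the group $(\Z[1/2]/\Z)^{\Z}\rtimes\mathrm{Sym}(\Z)$. Let $\tau$ be the permutation $k\mapsto k+1$. Let $\rho$ be the sequence with $\rho(k)=2^{-k}$ for $k\ge1$ and $\rho(k)=0$ otherwise. Set
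\[
P_n=(2^{-n}\Z/\Z)^{[-n,n]}\rtimes\mathrm{Sym}([-n,n]),\qquad P=\bigcup_{n\ge1}P_n,\qquad\Pi=\langle P,\rho,\tau\rangle,
\]
and $S=\{\rho^{\pm1},\tau^{\pm1}\}$. The subgroup $P$ is locally finite and normal in $\Pi$, and $\Pi/P$ is metabelian. For $g=(x,\sigma)\in\Pi$, let $u(g)\in[0,1)$ represent $x(0)$. The group $\Pi$ acts freely on $Y=\Theta\times\Pi$ by left multiplication on the second factor. For $i=1,2$, define
\[
U_i=\{(\theta,g)\in Y\mid u(g)<\theta_i\}.
\]

\begin{claim}\label{claim:U}
Let $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] Every $\Pi$-translate of $U_i$ is a $P$-translate of $U_i$.
\item[(ii)] The proportion of $U_i$ in any $P_n$-orbit in $\{\theta\}\times\Pi$ is within $2^{-n}$ of $\theta_i$.
\item[(iii)] There are bounded functions $h_{i,s}:Y\to\R$ such that, for all $y=(\theta,g)$,
\[
\mathbf 1_{U_i}(y)-\theta_i=\sum_{s\in S}\big(h_{i,s}(s^{-1}y)-h_{i,s}(y)\big).
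\]
\end{itemize}
\end{claim}

If $g'=(x',\sigma')$ and $g=(x,\sigma)$, then $u(g'g)\equiv x'(0)+x(\sigma'^{-1}(0))$ modulo $1$. So the function $g\mapsto u(g'g)$ is unchanged when $g'$ is replaced by a suitable element of $P$, which gives (i). A $P_n$-orbit splits into subsets on each of which $u$ runs once through a coset of $2^{-n}\Z/\Z$. This gives (ii).

For (iii), let $\chi_k(\theta,\cdot)$ be the average of $\mathbf 1_{[0,\theta_i)}-\theta_i$ under the rotations of $\R/\Z$ by $2^{-k}\Z/\Z$. Then $|\chi_k|\le2^{-k}$ and
\[
\chi_{k-1}(\theta,u)-\chi_k(\theta,u)=\tfrac12\big(\chi_{k-1}(\theta,u)-\chi_{k-1}(\theta,u+2^{-k})\big).
\]
The element $g_k=\tau^{-k}\rho\tau^k$ satisfies $u(g_kg)\equiv u(g)+2^{-k}$. Setting $f_k(\theta,g)=\frac12\chi_{k-1}(\theta,u(g))$, we obtain
\[
\mathbf 1_{U_i}(y)-\theta_i=\sum_{k\ge1}\big(f_k(y)-f_k(g_ky)\big).
\]
The $k$-th term telescopes into $2k+1$ terms $h(s^{-1}y)-h(y)$ with $s\in S$ and $|h|\le2^{-k}$. Since $\sum(2k+1)2^{-k}<\infty$, the claim is proved.

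\medskip\noindent\textbf{The group.}
Choose a fundamental domain $Y_n\subset Y$ for each $P_n$. Let $\cB$ be the Boolean algebra generated by the $\Pi$-translates of $U_1$, $U_2$ and the $Y_n$. It is countable. A \emph{tiling of level $n$} is given by a finite partition of $Y_n$ into non-empty sets $Y^\alpha\in\cB$. Its \emph{cells} are the sets $gY^\alpha$ with $g\in P_n$, and the cells with a given $\alpha$ form a \emph{column}. Given $n$ and finitely many elements of $\cB$, there is a tiling of level $n$ in which all of them are unions of cells.

Let $K$ be the group of bijections of $Y$ that agree with an element of $P$ on each piece of some finite partition of $Y$ by elements of $\cB$. A permutation of the cells of a tiling that preserves each column defines an element of $K$. Any finitely many elements of $K$ arise in this way from a single tiling. So $K$ is countable and locally finite. It is normalised by $\Pi$, hence $\Delta=K\Pi$ is a countable elementary amenable group. It preserves $\cB$ and the coordinate $\theta$.

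For $W,W'\in\cB$, write $W\sim W'$ if, for some $n$, they meet each $P_n$-orbit in the same number of points. Using a tiling, we see that two tuples of pairwise disjoint elements of $\cB$ lie in the same $K$-orbit if and only if they are termwise equivalent. In particular $\Delta$ preserves $\sim$.

For $i=1,2$, let $\cC_i$ be the equivalence class of $U_i$. Let $\cC_0$ be the class of sets containing exactly one eighth of each $P_n$-orbit for $n$ large; it is non-empty since $|P_1|=48$. The classes $\cC_1,\cC_2$ are $\Delta$-invariant by Claim~\ref{claim:U}(i). So is $\cC_0$, because $W\in\cC_0$ exactly when $Y$ is a disjoint union of eight sets equivalent to $W$.

\medskip\noindent\textbf{The system.}
The integer unknowns are the symbols $F_i(W)$ and $F_i^+(W\sqcup Z)$, for $i\in\{0,1,2\}$ and disjoint sets $W\in\cC_i$, $Z\in\cC_0$. The second symbol depends only on $i$ and on the union. The real unknowns are $v_1,v_2$ and the symbols $b_{i,s}(\gamma)$, for $i\in\{1,2\}$, $s\in S$, $\gamma\in\Delta$. The group $\Delta$ acts on the left on the arguments. Denoting an unknown and its value by the same symbol, we impose
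\begin{align}
F_i^+(W\sqcup Z)&=F_i(W)+F_0(Z),\label{eq:add}\\
F_i(\gamma U_i)-v_i&=\sum_{s\in S}\big(b_{i,s}(\gamma s)-b_{i,s}(\gamma)\big)\qquad(i=1,2,\ \gamma\in\Delta).\label{eq:div}
\end{align}
For each $i$ the pairs $(W,Z)$ form a single $K$-orbit. So there are finitely many orbits of unknowns and of equations.

Given $\theta\in\Theta$, set $y=(\theta,1)$. We get a solution with $(v_1,v_2)=\theta$ by giving $F_i(W)$ and $F_i^+(W)$ the value $\mathbf 1_W(y)$, and $b_{i,s}(\gamma)$ the value $h_{i,s}(\gamma^{-1}y)$. This proves the first inclusion.

\medskip\noindent\textbf{The second inclusion.}
Fix a solution, and an integer $M\ge1$ bounding its absolute value. Let $\Omega\subset\langle\Theta\rangle+\Z^2$ be the set of sums of an element of $\Z^2$ and at most $2M$ elements of $\Theta\cup-\Theta$. It is closed. Define
\[
m_n=\Big(\frac1{|P_n|}\sum_{g\in P_n}F_i(gU_i)\Big)_{i=1,2}\in\R^2.
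\]

\begin{claim}\label{claim:mn}
For $n$ large, $m_n$ lies within $2M\cdot2^{-n}$ of $\Omega$ in the supremum norm.
\end{claim}

Take $n$ such that $2^{-n}\le1/40$ and $q:=|P_n|/8>2M$. Fix a tiling of level $n$ in which $U_1$ and $U_2$ are unions of cells. Each column has $8q$ cells, of which at most $q$ lie in $U_i$. For $i=1,2$, let $\cD_i\subset\cC_i$ consist of the unions of cells having as many cells as $U_i$ in each column. Let $\cD_0\subset\cC_0$ consist of those having $q$ cells in each column.

Let $c,c'$ be distinct cells of one column, and let $W\in\cD_i$ contain $c$ but not $c'$. We assert that
\[
\delta(c,c'):=F_i(W-c+c')-F_i(W)
\]
depends neither on $W$ nor on $i$. Indeed, given two choices $W,W'$, there is $Z\in\cD_0$ containing $c'$ and disjoint from $W\cup W'$. Since $W\sqcup Z=(W-c+c')\sqcup(Z-c'+c)$, and similarly for $W'$, equation \eqref{eq:add} shows that both differences equal $F_0(Z)-F_0(Z-c'+c)$.

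Taking $i=0$, we get $\delta(c',c)=-\delta(c,c')$ and $\delta(c,c')+\delta(c',c'')=\delta(c,c'')$. So there is an integer-valued function $w$ on cells with $\delta(c,c')=w(c')-w(c)$. We normalise it so that the $4q$-th smallest value in each column is $0$. Any two elements of $\cD_i$ are related by a sequence of exchanges of cells. Hence there are integers $k_i$ such that
\[
F_i(W)=k_i+\sum_{c\subset W}w(c)\qquad\text{for all }W\in\cD_i.
\]

Let $W^+\in\cD_0$ consist of $q$ cells of largest weight in each column, and $W^-\in\cD_0$ of $q$ cells of smallest weight. Then $w\ge0$ on $W^+$ and $w\le0$ on $W^-$, so
\[
\sum_{c\subset W^+\cup W^-}|w(c)|=F_0(W^+)-F_0(W^-)\le2M<q.
\]
As $w$ is integer-valued, each of $W^+$ and $W^-$ contains a cell of weight $0$ in every column. So $w$ vanishes outside $W^+\cup W^-$, and $\sum_c|w(c)|\le2M$.

Let $w_\alpha$ be the total weight of the column $\alpha$, and let $d_{i,\alpha}$ be the proportion of its cells that lie in $U_i$. Since $P_n$ acts simply transitively on each column, the $i$-th coordinate of $m_n$ is $k_i+\sum_\alpha w_\alpha d_{i,\alpha}$. By Claim~\ref{claim:U}(ii), each point $(d_{1,\alpha},d_{2,\alpha})$ is within $2^{-n}$ of $\Theta$. Since $\sum|w_\alpha|\le2M$, Claim~\ref{claim:mn} follows.

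\medskip
It remains to show that $m_n\to(v_1,v_2)$. Fix $\varepsilon>0$. Choose a finite set $T\subset\Pi$ mapping injectively onto a set $\bar T\subset\Pi/P$ with $|\bar Ts\,\triangle\,\bar T|\le\varepsilon|\bar T|$ for all $s\in S$. For $n$ large, $P_n$ contains $P\cap TST^{-1}$, so that $|P_nTs\,\triangle\,P_nT|\le\varepsilon|P_nT|$. For $n$ large, each $tU_i$ with $t\in T$ is also a $P_n$-translate of $U_i$. Then the average of $F_i(\gamma U_i)$ over $\gamma\in P_nT$ is the $i$-th coordinate of $m_n$. Averaging \eqref{eq:div} over $P_nT$ gives $\|m_n-(v_1,v_2)\|_\infty\le4M\varepsilon$. As $\Omega$ is closed, we conclude that $(v_1,v_2)\in\Omega$.
\end{proof}

We now remove the error term $\Z^2$ by comparing the primes $2$ and $3$.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $D\le\R$ be $\sigma$-compact. Then $D$ is generated by a non-empty compact set $\Sigma\subset[0,\infty)$ (compare \cite{FS}). This is clear if $D$ is cyclic. Otherwise, write $D=\bigcup_nC_n$ with $C_n$ compact, choose $\varepsilon_n\in D\cap(0,1/n)$, and take
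\[
\Sigma=\{0\}\cup\bigcup_n\Big(\{\varepsilon_n\}\cup\big((C_n+\Z\varepsilon_n)\cap[0,\varepsilon_n]\big)\Big).
\]
The group $J=\Z\log2+\Z\log3$ is countable, so there is $\xi>0$ with $\xi J\cap J=\{0\}$. Choose an integer $N\ge1$ such that, for $p=2,3$,
\[
\Theta_p=\Big\{\frac{(t,\xi t)}{N\log p}\ \Big|\ t\in\Sigma\Big\}\subset[0,1/10]^2 .
\]
Proposition~\ref{prop:plane} gives two systems, over groups $\Delta_2$ and $\Delta_3$, with fixed unknowns $v^p_1,v^p_2$. Take their disjoint union over $\Delta=\Delta_2\times\Delta_3$. Add a fixed unknown $v_0$ of type $0$ and the equations
\[
\omega(v_0)=N\omega(v^2_1)=N\omega(v_1^3),\qquad\omega(v_2^2)=\omega(v_2^3).
\]
The spectrum at $v_0$ contains $\Sigma$, hence $D$. Conversely, for any solution there are $t,t'\in D$ and $k,l\in\Z^2$ with
\[
\big(\omega(v_0),N\omega(v_2^2)\big)=(t,\xi t)+(N\log2)\,k=(t',\xi t')+(N\log3)\,l .
\]
Both $t-t'$ and $\xi(t-t')$ belong to $J$, so $t=t'$. Then $k\log2=l\log3$, so $k=0$ and $\omega(v_0)=t\in D$. The spectrum is therefore $D$.

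It remains to make the group finitely generated. Enumerate $\Delta=\{g_1,g_2,\dots\}$. Define $\eta\in\Delta^{\Z}$ by $\eta(k^2)=g_k$ for $k\geq1$, and $\eta=1$ elsewhere. Let $\Gamma\le\Delta^\Z\rtimes\Z$ be generated by $\eta$ and $\Z$. The supports of two distinct shifts of $\eta$ have finite intersection. So finitely many shifts generate a subgroup of the product of an abelian group and a finite power of $\Delta$. Hence $\Gamma$ is elementary amenable.

Take one copy of our system for each integer, and identify all the copies of $v_0$. The group $\Gamma$ acts on the result: $\Z$ shifts the copies, and $\Delta^\Z$ acts coordinatewise. There are finitely many orbits of unknowns and of equations, because $\Gamma\cap\Delta^\Z$ surjects onto each coordinate. The spectrum is still $D$.
\end{proof}

For the geometric construction, it is convenient to put systems in a normal form.

\begin{definition}
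An \textbf{admissible hypergraph} over $\Gamma$ is a $\Gamma$-set $X$ of \emph{vertices}, with an invariant type $X\to\{0,2,3\}$, and an invariant set $E$ of finite subsets of $X$, the \emph{edges}, such that:
\begin{itemize}
\item[(H1)] $\Gamma$ has finitely many orbits on $X$ and on $E$, and acts freely on $E$;
\item[(H2)] no edge contains another, and there are two disjoint edges in distinct orbits;
\item[(H3)] every singleton of $X$ is the intersection of two edges;
\item[(H4)] every vertex of non-zero type forms an edge with some vertex of type $0$.
\end{itemize}
A \textbf{weighting of total} $\theta\in\R$ is a bounded map $\omega:X\to\R$ such that $\omega(x)\in\Z\log p$ for $x$ of type $p\ne0$, and $\sum_{x\in e}\omega(x)=\theta$ for every $e\in E$.
\end{definition}

\begin{lemma}\label{lem:normal}
If $D$ is the spectrum of a linear system over $\Gamma$, then there is an admissible hypergraph over $\Gamma$ whose set of totals is $2D$.
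\end{lemma}

\begin{proof}
In this proof, adding an unknown means adding a free orbit of unknowns of type $0$. Equations and edges always come with their translates. A \emph{copy} of $v$ is a new unknown $v'$, together with the equation $\omega(v')=\omega(v)$.

Consider each equation $\sum c_v\omega(v)=0$ in a set of orbit representatives. Add $|c_v|$ copies of each $v$ and two copies of $v_0$. With one copy of $v_0$ on each side, the equation becomes
\[
\sum_{v\in I}\omega(v)=\sum_{v\in I'}\omega(v),\qquad\text{with $I,I'$ disjoint and non-empty.}
\]
The equations defining copies also have this form. Next, for one unknown $v$ in each orbit now present, add a copy $v'$ and list its equation twice. We obtain a finite list of pairs $(I_j,I'_j)$. For each $j$, add an unknown $w_j$ and the two edges $I_j\cup\{w_j\}$ and $I_j'\cup\{w_j\}$. Finally, add two unknowns $u,u'$ and the three edges $\{v_0,u\}$, $\{v_0,u'\}$, $\{u,u'\}$. Let $X$ be the set of all unknowns.

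A weighting of total $\theta$ restricts to a solution of the original system, and the last three edges force $\omega(v_0)=\theta/2$. Conversely, every solution extends to a weighting of total $2\omega(v_0)$.

Apart from the translates of the last three, every edge contains exactly one vertex of the form $\gamma w_j$. This vertex lies in exactly two edges, and it is their intersection. Conditions (H1) and (H2) follow, the edge $\{u,u'\}$ being disjoint from those containing a $w_j$. Each equation listed twice gives a $4$-cycle $v,w_j,v',w_k$ of edges of size two. Together with the triangle $v_0,u,u'$, these cycles give (H3) and (H4).
\end{proof}

\section{Lamplighters over families of cosets}\label{sec:marks}

In this section and the next, $(X,E)$ is an admissible hypergraph over a finitely generated amenable group $\Gamma$. Fix representatives $e_1,\dots,e_m$ of the orbits of edges, with $e_1\cap e_2=\emptyset$. For $e\in E$, let $\gamma_e$ be the unique element of $\Gamma$ such that $e=\gamma_ee_i$ for some $i$. Set $r=2^{\max_i|e_i|}+1$.

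For $x\in X$, let $Q_x=\Z$ if $x$ has type $0$, and $Q_x=L_p$ if $x$ has type $p\ne0$. Define
\[
A=\Z^r\times\bigoplus_{x\in X}(Q_x\times\Z),\qquad H=A\rtimes\Gamma,
\]
where $\Gamma$ permutes the summands and centralises $\Z^r$. We call the second factor of $Q_x\times\Z$ the \emph{buffer} at $x$. We generate $H$ by generators of $\Gamma$, of $\Z^r$, and of $Q_x$ and the buffer at $x$ for one $x$ in each orbit, using the standard generator for each copy of $\Z$. Thus, from a point $a\gamma$, one step can modify the summand at $\gamma x$ for such an $x$.

For a finite set $e\subset X$, let $N_e=\prod_{x\in e}Q_x$. We write $A=N_e\times M_e$, where $M_e$ is the product of all the other factors.

\begin{definition}
A \textbf{mark} is a left coset in $H$ of one of the subgroups $N_{e_1},\dots,N_{e_m}$. Equivalently, it is a set $aN_e\gamma_e$ with $a\in A$ and $e\in E$. The edge $e$ is its \textbf{direction}. We denote by $\cM$ the set of marks.
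\end{definition}

Each point of $H$ lies in exactly $m$ marks. The group we are after is
\[
G=\cL\rtimes H,\qquad\text{where }\cL=\bigoplus_{\cM}\Z/2\Z .
\]
An element is a pair $(c,h)$ formed by a \emph{configuration} $c\in\cL$ and a \emph{cursor} $h\in H$. In its Cayley graph, a step either moves the cursor along an edge of $H$, or adds to $c$ the indicator $\delta_\mu$ of a mark $\mu$ containing the cursor. The group $G$ is finitely generated and amenable, and it is elementary amenable if $\Gamma$ is.

\begin{fact}\label{fact:marks}
\begin{itemize}
\item[(i)] The $Q_x$-coordinate is $1$-Lipschitz on $H$. On $Q_x$, the word metrics of $H$ and of $Q_x$ differ by at most an additive constant depending on $x$.
\item[(ii)] Two marks with the same direction are at finite Hausdorff distance. If two marks satisfy $\mu\subset\nu^{+R}$, then they have the same direction and $\dH(\mu,\nu)\le R$.
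\item[(iii)] For each $R$ there is $R'$ such that $(hN_{e_1})^{+R}\cap(hN_{e_2})^{+R}\subset B(h,R')$ for all $h\in H$.
\end{itemize}
\end{fact}

\begin{proof}
Item (i) follows from the description of the generators. The group $N_e$ acts by left multiplication, isometrically and transitively, on every mark of direction $e$. So all points of such a mark are at the same distance from any other such mark. If $\mu\subset\nu^{+R}$, then every coordinate $Q_x$ that is unbounded on $\mu$ is unbounded on $\nu$. Hence the direction of $\mu$ is contained in that of $\nu$, and (H2) gives (ii).

For (iii), assume $h=1$. If $n_1\in N_{e_1}$ and $n_2\in N_{e_2}$ are within $2R$ of each other, then $n_1^{-1}n_2$ lies in a finite set. It determines $(n_1,n_2)$, since $N_{e_1}\cap N_{e_2}=\{1\}$.
\end{proof}

The goal of this section is the following statement.

\begin{prop}\label{prop:marking}
A number $\kappa$ belongs to $\Sc(G)$ if and only if there are a quasi-$\kappa$-to-one quasi-isometry $\varphi:H\to H$ and a bijection $\beta:\cM\to\cM$ such that
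\begin{equation}\label{eq:pattern}
\sup_{\mu\in\cM}\dH\big(\varphi(\mu),\beta(\mu)\big)<\infty .
\end{equation}
\end{prop}

We first locate the $r$-dimensional quasi-flats of $G$. We use the $r$-dimensional Hex theorem \cite{Gale}: \emph{if the points of a box in $\Z^r$ are coloured with $1,\dots,r$, then for some $i$ a path of colour $i$, with steps of $\ell^\infty$-length $1$, joins the two faces orthogonal to the $i$-th axis.} We equip $\Z^r$ with the $\ell^\infty$-metric.

\begin{lemma}\label{lem:flat}
For every $C$ there is $R$ with the following property. For every $(C,C)$-quasi-isometric embedding $\iota:\Z^r\to G$, there is a unique $c_\iota\in\cL$ such that, for all $z$, the configuration of $\iota(z)$ agrees with $c_\iota$ on the marks at distance $>R$ from the cursor of $\iota(z)$. Moreover, $c_\iota=c_{\iota'}$ if $\iota$ and $\iota'$ are close.
\end{lemma}

\begin{proof}
Say that two points of $\Z^r$ are \emph{adjacent} if they are at distance at most $2$. Their images are then at distance at most $3C$. Fix a mark $\mu$. For $\rho\ge3C$, let $W_\rho$ be the set of $z$ such that the cursor of $\iota(z)$ is within $\rho$ of $\mu$.

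\begin{claim}\label{claim:colour}
The set $W_\rho$ can be coloured with $r-1$ colours so that connected monochromatic subsets have diameter at most some $D=D(C,\rho)$.
\end{claim}

After a translation, $\mu=N_e$ with $e=e_i$. For $z\in W_\rho$, choose a point $j(z)$ of the subgroup $J=\cL\rtimes N_e$ within $\rho$ of $\iota(z)$. For adjacent $z,z'\in W_\rho$, the element $j(z)^{-1}j(z')$ lies in a finite set $S\subset J$ depending only on $C,\rho,i$. We have $J=J_0\rtimes\Z^{|e|}$ with $J_0$ locally finite. Tile $\Z^{|e|}$ by cubes whose side exceeds the norm of the projection of every element of $S$. Colour the cubes with $2^{|e|}\le r-1$ colours according to the parity of their position, and pull this colouring back to $W_\rho$.

Along a monochromatic path starting at $z_0$, the projection of $j(z)$ stays in one cube. So $j(z)=j(z_0)kv$, where $k\in J_0$ and $v$ lies in a fixed finite set $V\subset\Z^{|e|}$. Each step multiplies $k$ on the right by an element of $VSV^{-1}\cap J_0$, and these elements generate a finite group. Hence $j(z)$ stays at bounded distance from $j(z_0)$, which proves the claim.

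\medskip
By the Hex theorem, the claim implies that $W_\rho\ne\Z^r$ for every $\rho$. In other words, the cursor of $\iota$ goes arbitrarily far from $\mu$.

Now set $W=W_{3C}$ and $\ell=2D+1$, where $D=D(C,3C)$ is taken to be an integer. The value of the configuration at $\mu$ is constant along any path avoiding $W$. We show that any two distinct points $z,z'$ at distance $>\ell$ from $W$ are joined by such a path. Up to reordering the coordinates, there is a geodesic $z=z_0,\dots,z_n=z'$ along which the last coordinate is strictly monotone. Map the box $\{0,\dots,\ell\}^{r-1}\times\{0,\dots,n\}$ to $\Z^r$ by $(y,t)\mapsto z_t+(y,0)$. Give a point of the box the colour of its image if this image is in $W$, and the colour $r$ otherwise.

A path of colour $i<r$ in the box has an image of diameter at most $D$. So along it $t$ and $z_t$ vary by at most $D$, and $y_i$ varies by at most $2D<\ell$. By the Hex theorem, some path of colour $r$ joins the faces $t=0$ and $t=n$. These faces map into the $\ell$-balls around $z$ and $z'$, which avoid $W$. This gives the desired path.

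Set $R=C\ell+4C$. We have shown that the configuration of $\iota(z)$ takes the same value at $\mu$ for all $z$ whose cursor is at distance $>R$ from $\mu$. Let $c_\iota(\mu)$ be this value. The function $c_\iota$ is finitely supported, since it differs from the configuration of $\iota(0)$ on finitely many marks. Uniqueness and the last assertion follow by choosing $z$ with cursor very far from $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:marking}]
Given $\varphi$ and $\beta$, set $f(c,h)=(c\circ\beta^{-1},\varphi(h))$. By \eqref{eq:pattern}, this map is Lipschitz. So is $(c,h)\mapsto(c\circ\beta,\bar\varphi(h))$, where $\bar\varphi$ is a quasi-inverse of $\varphi$. Hence $f$ is a quasi-isometry. Summing \eqref{eq:def} for $\varphi$ over the slices $\{c\}\times H$ shows that $f$ is quasi-$\kappa$-to-one.

\medskip
Conversely, let $f:G\to G$ be a quasi-$\kappa$-to-one quasi-isometry, with quasi-inverse $\bar f$. Below, ``bounded'' refers to bounds depending only on $G$, $f$ and $\bar f$. We write $\approx$ for being at bounded Hausdorff distance.

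Fix $c\in\cL$. Since $\Z^r$ is central in $H$, the maps $z\mapsto f(c,hz)$, for $h\in H$, are pairwise close. They are quasi-isometric embeddings with uniform constants. By Lemma~\ref{lem:flat}, they determine a single configuration $\alpha(c)$, and $f(c,h)$ is at bounded distance from a point $(\alpha(c),\varphi_c(h))$. So we may assume that
\[
f(c,h)=(\alpha(c),\varphi_c(h)),\qquad\bar f(c,h)=(\bar\alpha(c),\bar\varphi_c(h)).
\]
A mark on which $c$ and $\bar\alpha\alpha(c)$ differ would be at bounded distance from every point of $H$, which is impossible. By symmetry, $\alpha$ and $\bar\alpha$ are inverse bijections. The slices $\{c\}\times H$ are isometrically embedded. Hence $\varphi_c$ and $\bar\varphi_{\alpha(c)}$ are quasi-inverse quasi-isometries of $H$, with uniform constants.

Let $D_\mu(c)$ be the support of $\alpha(c+\delta_\mu)-\alpha(c)$. It is a non-empty set of marks.

\begin{claim}\label{claim:mark}
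Every $\nu\in D_\mu(c)$ satisfies $\nu\approx\varphi_c(\mu)$.
\end{claim}

For $h\in\mu$, the points $(c,h)$ and $(c+\delta_\mu,h)$ are adjacent. Their images differ at $\nu$, so $\varphi_c(h)$ is at bounded distance from $\nu$. Thus $\varphi_c(\mu)$ lies in a bounded neighbourhood of $\nu$. In the same way, $\bar\varphi_{\alpha(c)}(\nu)$ lies in a bounded neighbourhood of some mark $\mu'$. Then so does $\mu$, and $\mu\approx\mu'$ by Fact~\ref{fact:marks}(ii). Hence $\nu$ lies in a bounded neighbourhood of $\varphi_c(\mu)$, as claimed.

\begin{claim}\label{claim:indep}
For all $c$ and $h$, the point $\varphi_c(h)$ is at bounded distance from $\varphi_0(h)$.
\end{claim}

By Claim~\ref{claim:mark}, there is $R$ such that $D_\mu(c)\cap D_{\mu'}(c)=\emptyset$ for all $c$ as soon as $\dH(\mu,\mu')>R$. Fix such marks $\mu,\mu'$. Since $D_\mu(c)=D_\mu(c+\delta_\mu)$, this set is disjoint from both $D_{\mu'}(c)$ and $D_{\mu'}(c+\delta_\mu)$. The identity
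\[
D_\mu(c)\,\triangle\,D_\mu(c+\delta_{\mu'})=D_{\mu'}(c)\,\triangle\,D_{\mu'}(c+\delta_\mu)
\]
then gives $D_\mu(c)\subset D_\mu(c+\delta_{\mu'})$, and equality follows by symmetry.

So $D_\mu(c)=D_\mu(c')$, where $c'$ is the restriction of $c$ to the marks $\mu'$ with $\dH(\mu,\mu')\le R$. Therefore $\varphi_c(\mu)\approx\varphi_{c'}(\mu)$. The number of these marks $\mu'$ is bounded. Adding $\delta_{\mu'}$ to a configuration changes the corresponding map $H\to H$ by a bounded amount on $\mu'$, hence also on $\mu$. It follows that $\varphi_c(\mu)\approx\varphi_0(\mu)$ for all $c$ and $\mu$. In particular, $\bar\varphi_{\alpha(0)}\varphi_c(h)$ is at bounded distance from both $hN_{e_1}$ and $hN_{e_2}$. Fact~\ref{fact:marks}(iii) concludes the proof of the claim.

\medskip
We may now assume that $f=\alpha\times\varphi$, where $\varphi=\varphi_0$. For $\mathcal S\subset\cM$, let $\cL_{\mathcal S}$ be the set of configurations supported in $\mathcal S$. Given a finite set $F\subset H$, let $\mathcal S$ be the set of marks meeting $F$. The set $\cL_{\mathcal S}\times F$ has boundary $\cL_{\mathcal S}\times\partial F$, and its preimage has cardinality $|\cL_{\mathcal S}|\,|\varphi^{-1}(F)|$. So $\varphi$ is quasi-$\kappa$-to-one.

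Finally, consider the locally finite bipartite graph on $\cM\sqcup\cM$ that joins $\mu$ to $\nu$ when $\dH(\varphi(\mu),\nu)\le R'$, for a large constant $R'$. Let $\mathcal S$ be a finite set of marks on the left, and $\mathcal S'$ its set of neighbours. By the two claims, $\alpha(\cL_{\mathcal S})\subset\alpha(0)+\cL_{\mathcal S'}$, so $|\mathcal S|\le|\mathcal S'|$. The same argument for $\bar f$ applies to the right side. Hall's marriage theorem and the Cantor--Bernstein argument give a perfect matching, which is the required bijection $\beta$.
\end{proof}

\section{Computation of the scaling group}\label{sec:compute}

We keep the notation of Section~\ref{sec:marks}.

\begin{thm}\label{thm:compute}
A number $\kappa>0$ belongs to $\Sc(G)$ if and only if $(X,E)$ has a weighting of total $\log\kappa$.
\end{thm}

We prove the two implications separately.

\begin{lemma}\label{lem:exist}
If $\omega$ is a weighting of total $\log\kappa$, then $\kappa\in\Sc(G)$.
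\end{lemma}

\begin{proof}
We use a standard rounding device. A diagonal $k\times k$ matrix of determinant $1$ with entries in $[1/C,C]$ is a product of a bounded number of elementary matrices with bounded entries. Replace each shear $z_i\mapsto z_i+\lambda z_j$ by the bijection $z_i\mapsto z_i+\lfloor\lambda z_j\rfloor$. We obtain a bijection of $\Z^k$ fixing $0$ and lying at bounded distance from the matrix, with a bound depending only on $k$ and $C$. We call it a \emph{rounding} of the matrix.

Set $\lambda_x=\exp\omega(x)$. We define a bijection $\Phi_x$ of $Q_x\times\Z$. If $x$ has type $0$, let $\Phi_x$ be a rounding of $\mathrm{diag}(\lambda_x^{-1},\lambda_x)$.

If $x$ has type $p\neq0$, then $\lambda_x=p^j$ for some $j\in\Z$. Write elements of $L_p$ as $(\xi,n)$, where $n\in\Z$ and $\xi:\Z\to\{0,\dots,p-1\}$ is finitely supported. Let $\Psi$ move the digit at position $n$ into the buffer:
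\[
\Psi\big((\xi,n),b\big)=\big((\xi',n),\,pb+\xi(n)\big),\qquad
\xi'(i)=\begin{cases}\xi(i)&\text{if }i<n,\\ \xi(i+1)&\text{if }i\ge n.\end{cases}
\]
This is a bijection of $L_p\times\Z$, and checking on generators shows that $\Psi$ and $\Psi^{-1}$ are Lipschitz. Set $\Phi_x=\Psi^j$.

In both cases $\Phi_x$ fixes the identity. Since $\omega$ is bounded, the $\Phi_x$ are uniformly bi-Lipschitz, and $\Phi_x^{\pm1}$ changes the buffer coordinate $b$ into $\lambda_x^{\pm1}b+O(1)$, uniformly in $x$.

Let $\varphi:H\to H$ fix the coordinate in $\Gamma$, act by $\Phi_x$ on the summand at each $x$, and act on $\Z^r$ by $(z_1,z_2,\dots,z_r)\mapsto(\lfloor z_1/\kappa\rfloor,z_2,\dots,z_r)$. This map is Lipschitz. So is the map $\bar\varphi$ defined in the same way from the $\Phi_x^{-1}$ and $1/\kappa$, so $\varphi$ is a quasi-isometry. It is the product of a bijection with the quasi-$\kappa$-to-one map $z_1\mapsto\lfloor z_1/\kappa\rfloor$, hence it is quasi-$\kappa$-to-one.

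The marks of direction $e$ are parametrised by
\[
M_e=(\Z^r\times\Z^e)\times\bigoplus_{x\notin e}(Q_x\times\Z),
\]
where $\Z^e$ is the product of the buffers at the vertices of $e$. The diagonal matrix with entries $\kappa^{-1},1,\dots,1$ on $\Z^r$ and $(\lambda_x)_{x\in e}$ on $\Z^e$ has determinant $1$, because $\sum_{x\in e}\omega(x)=\log\kappa$. Let $\beta$ act on $M_e$ by a rounding of this matrix on $\Z^r\times\Z^e$, and by $\Phi_x$ on each other summand. This defines a bijection of $\cM$.

Let $\mu$ be a mark of direction $e$. A point of $\varphi(\mu)$ can be moved into $\beta(\mu)$ by bounded changes in $\Z^r\times\Z^e$. From a point of $A\gamma_e$, these changes take a bounded number of steps, since $\gamma_e^{-1}e$ is one of $e_1,\dots,e_m$. In the same way, $\bar\varphi(\beta(\mu))$ lies in a bounded neighbourhood of $\mu$. So \eqref{eq:pattern} holds, and Proposition~\ref{prop:marking} applies.
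\end{proof}

\begin{lemma}\label{lem:necess}
If $\kappa\in\Sc(G)$, then there is a weighting of total $\log\kappa$.
\end{lemma}

\begin{proof}
Let $\varphi$ and $\beta$ be given by Proposition~\ref{prop:marking}. Assume that $\varphi$ is a $(C,C)$-quasi-isometry and that the supremum in \eqref{eq:pattern} is at most $R$. By Fact~\ref{fact:marks}(ii), two marks have the same direction exactly when they are at finite Hausdorff distance. So $\beta$ induces a bijection $\pi:E\to E$, and bijections $\beta_e:M_e\to M_{\pi e}$. We pass successively from $H$ to $A$, to the $N_e$, and to the $Q_x$.

\medskip\noindent\textbf{From $H$ to $A$.}
Let $b(\gamma)$ be the $\Gamma$-coordinate of $\varphi(\gamma)$. Every point of $A\gamma_e$ lies in a mark of direction $e$, so the $\Gamma$-coordinate of its image is within $R$ of $\gamma_{\pi e}$. This has two consequences.

First, the map $e\mapsto b(\gamma_e)$ is close to $e\mapsto\gamma_{\pi e}$. Both $e\mapsto\gamma_e$ and $e\mapsto\gamma_{\pi e}$ are exactly $m$-to-one onto $\Gamma$, so $b$ has density $1$. Second, $\varphi$ is close to the map $a\gamma\mapsto\varphi_\gamma(a)b(\gamma)$, where $\varphi_\gamma(a)$ is the $A$-coordinate of $\varphi(a\gamma)$. Each $\varphi_\gamma$ is close to $\varphi_1$, because $d(a\gamma,a)$ does not depend on $a$.

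By Lemma~\ref{lem:fibre}, the map $\psi:=\varphi_1:A\to A$ has density $\kappa$. It is close to $\varphi|_A$. A quasi-inverse of $\varphi$ gives in the same way a map $\bar\psi:A\to A$, such that $\psi\bar\psi$ and $\bar\psi\psi$ are close to the identity.

\medskip\noindent\textbf{From $A$ to $N_e$.}
Fix $e\in E$. For $t\in M_e$, the coset $N_et$ is at Hausdorff distance at most $|\gamma_e|$ from the mark $N_et\gamma_e$. So $\psi$ is close to the map
\begin{equation}\label{eq:split}
N_e\times M_e\to N_{\pi e}\times M_{\pi e},\qquad(n,t)\mapsto\big(\psi_{e,t}(n),\beta_e(t)\big),
\end{equation}
where $\psi_{e,t}(n)$ is the $N_{\pi e}$-coordinate of $\psi(nt)$. Each $\psi_{e,t}$ is close to $\psi_e:=\psi_{e,1}$, because $d(nt,n)$ does not depend on $n$. Since $\beta_e$ is a bijection, Lemma~\ref{lem:fibre} shows that $\psi_e$ has density $\kappa$.

\medskip\noindent\textbf{From $N_e$ to $Q_x$.}
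Given $x\in X$, use (H3) to write $\{x\}=e\cap e'$, and set $S(x)=\pi e\cap\pi e'$. Apply \eqref{eq:split} to $e$ and to $e'$. We find that
\begin{equation}\label{eq:piece}
\{\psi(a)^{-1}\psi(aq)\mid a\in A,\ q\in Q_x\}\ \text{ has finite projection to }M_{S(x)}.
\end{equation}
Similarly, $\bar\psi(N_{S(x)})$ lies in a finite neighbourhood of $N_{e\cap e'}=Q_x$. So $\psi(Q_x)$ is at finite Hausdorff distance from $N_{S(x)}$, and in particular $S(x)\ne\emptyset$.

Let $y\in S(x)$. By symmetry, $\bar\psi(Q_y)$ is at finite Hausdorff distance from $N_{S'}$ for some non-empty set $S'$. It also lies in a finite neighbourhood of $Q_x$, so $S'=\{x\}$. Hence $Q_y$ is at finite Hausdorff distance from $N_{S(x)}$, and $S(x)=\{y\}$. We write $y=\pi x$. This defines a bijection of $X$. It maps each edge $e$ onto $\pi e$, because $x\in e$ if and only if $Q_x$ lies in a finite neighbourhood of $N_e$.

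For $q\in Q_x$, let $\psi_x(q)$ be the $Q_{\pi x}$-coordinate of $\psi(q)$. The map $\psi_x:Q_x\to Q_{\pi x}$ is close to $\varphi|_{Q_x}$. By Fact~\ref{fact:marks}(i), it is a quasi-isometry with multiplicative constant $C$; only its additive constant depends on $x$. By Theorem~\ref{thm:EFW}, and since $\Z$ is not quasi-isometric to $L_p$, the vertices $x$ and $\pi x$ have the same type.

Changing the coordinates of $N_e$ one at a time and using \eqref{eq:piece}, we see that $\psi_e$ is close to $\prod_{x\in e}\psi_x$. By Fact~\ref{fact:density}, each $\psi_x$ has a density $\kappa_x$, and
\[
\prod_{x\in e}\kappa_x=\kappa\qquad\text{for every }e\in E.
\]
Set $\omega(x)=\log\kappa_x$. If $x$ has type $p\ne0$, then $\omega(x)\in\Z\log p$ by Lemma~\ref{lem:lamplighter}. If $x$ has type $0$, then the preimage under $\psi_x$ of an interval of length $n$ has between $n/C-O(1)$ and $Cn+O(1)$ points. So $|\omega(x)|\le\log C$. By (H4), $\omega$ is bounded on all of $X$. It is therefore a weighting of total $\log\kappa$.
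\end{proof}

Lemmas~\ref{lem:exist} and~\ref{lem:necess} prove Theorem~\ref{thm:compute}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, and (iii)$\Rightarrow$(iv) is Proposition~\ref{prop:sigma}. Assume that $\Lambda$ is $\sigma$-compact. Apply Theorem~\ref{thm:spectrum} to $\frac12\log\Lambda$, and then Lemma~\ref{lem:normal}. We obtain an admissible hypergraph over a finitely generated elementary amenable group, whose set of totals is $\log\Lambda$. The associated group $G$ is finitely generated and elementary amenable, and $\Sc(G)=\Lambda$ by Theorem~\ref{thm:compute}.
\end{proof}

\section{Questions}

The proof of Proposition~\ref{prop:plane} uses symmetric groups of unbounded degree, so our groups are not virtually solvable. The rest of the construction preserves solvability.

\begin{question}
Is every $\sigma$-compact subgroup of $\R_{>0}$ the scaling group of a finitely generated solvable group?
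\end{question}

There are only countably many finitely presented groups, so Theorem~\ref{thm:main} cannot hold for them as stated.

\begin{question}
Can the scaling group of a finitely presented amenable group be a proper subgroup of $\R_{>0}$ containing a transcendental number?
\end{question}

Finally, our results do not decide whether two quasi-isometric finitely generated amenable groups can have distinct scaling groups \cite[Question 7.2]{GT}.

\end{document}
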